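\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\tlie}[1]{\tilde{\mathfrak{#1}}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\chl}{\operatorname{char}_\ell}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Weyl character formulas for quantum loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $\ell$-character of any finite-dimensional simple module for a quantum loop algebra of classical or simply laced type is the value of a single element of Lusztig's dual canonical basis of tensor invariants on explicit vectors, two for each string of the highest $\ell$-weight. The ordinary character is then a sum of exponentials whose number of terms does not grow with the lengths of the strings. In particular, finitely many such formulas give the characters of all minimal affinizations, regular or not. In types $F_4$ and $G_2$ the same holds for the simple $(q,t)$-characters. We also bound the length of a tensor product of Kirillov-Reshetikhin modules independently of their levels, and we compute the characters of the irregular minimal affinizations of order one in type $D_4$.
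\end{abstract}

\maketitle

\section*{Introduction}

Let $\lie g$ be a complex simple Lie algebra and $U_q(\tlie g)$ its quantum loop algebra. The finite-dimensional simple $U_q(\tlie g)$-modules $V_q(\pi)$ are indexed by dominant $\ell$-weights, much as the simple $\lie g$-modules $V(\lambda)$ are indexed by dominant weights. Weyl's formula describes the characters of all the $V(\lambda)$ at once: it has a fixed number of terms, and $\lambda$ enters only through the exponents. One would like to have formulas with these two features for the modules $V_q(\pi)$.

The question has been studied most closely for the minimal affinizations of Chari \cite{cha}. Moura \cite{mou} proposed to find their characters from their restricted classical limits, and did so for several families of highest weights of the orthogonal algebras. This was extended to the regular minimal affinizations of classical type in \cite{nao1,nao2}, to type $G_2$ in \cite{ln}, and to certain weights of type $E_6$ in \cite{mp1}. These works leave aside most of type $E$. They also leave aside most of the irregular minimal affinizations, whose highest weights vanish at the trivalent node but on none of the three branches. Already in type $D_4$ the number of these grows with the highest weight \cite{cp:irr,mp2}.

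For arbitrary $\pi$, the $\ell$-character (or $q$-character \cite{fr}) of $V_q(\pi)$ is determined by an algorithm of Kazhdan-Lusztig type. This is due to Nakajima \cite{nak} for simply laced $\lie g$. Hernandez \cite{her} formulated the algorithm in general, and its validity was proved for type $B$ in \cite{fhoo} and for type $C$ in \cite{fq}. There are also expressions by means of quiver Grassmannians for large classes of modules \cite{hl:kr,cfm,nao3}, and by means of shuffle algebras \cite{neg}. In each case the object to be computed grows with the degree of $\pi$, so the modules are treated one at a time.

The goal of this paper is to give formulas of Weyl's kind for all simple modules. We now summarize the results, assuming for the moment that $\lie g$ is not of type $F_4$ or $G_2$. Let $\lie s$ be the simply laced Lie algebra obtained by unfolding $\lie g$. We use certain explicit products $g(p,x)$ of lower triangular $2\times2$ matrices in the group of $\lie s$, whose entries are $\ell$-weights. Write $\pi$ as a product of $l$ strings, that is, of highest $\ell$-weights of Kirillov-Reshetikhin modules. The $n=2l$ ends of the strings determine integers $x_1\le\dots\le x_n$ and highest-weight vectors $v_1,\dots,v_n$ of fundamental $\lie s$-modules. Our main result (Theorem \ref{t:main} with Proposition \ref{p:strings}) is that
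\begin{gather*}\tag{1}
\chl(V_q(\pi))=c\big(g(x_n,x_n)v_n\otimes\dots\otimes g(x_n,x_1)v_1\big),
\end{gather*}
where $c$ belongs to Lusztig's dual canonical basis of the $\lie s$-invariant linear forms on the tensor product. The crystal vertex that labels $c$ is read off from $\pi$, and it does not change when long strings are made longer. Conversely, for any dual canonical invariant and any $x_1\le\dots\le x_n$, the right-hand side of (1) is either zero or the $\ell$-character of a simple module.

When $\ell$-weights are replaced by weights, the matrices $g(p,x)$ become, up to bounded factors, powers of one matrix. Diagonalizing it we obtain (Theorem \ref{t:weyl})
\begin{gather*}\tag{2}
\ch(V_q(\pi))=\sum_{\mu_1+\dots+\mu_n=0}C_{\mu_1,\dots,\mu_n}\,e^{-m_1\phi(\mu_1)-\dots-m_n\phi(\mu_n)}.
\end{gather*}
Here $\mu_s$ runs over the weights of the $s$-th fundamental module, $m_s$ is the integer part of $x_s/2r$, $r$ is the lacing number, and $\phi$ is a linear map which is the identity if $r=1$. For given $\lie g$ and $l$, the coefficients are taken from a finite list of rational functions. A minimal affinization has at most one string for each node. Hence finitely many formulas (2) cover all minimal affinizations of $\lie g$, including those of type $E$ and the irregular ones, and the multiplicities of their $U_q(\lie g)$-constituents are piecewise quasi-polynomial in the positions of the strings. It also follows from (1) that the length of a tensor product of $l$ Kirillov-Reshetikhin modules has a bound depending only on $\lie g$ and $l$.

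We determine $c$ for two families of minimal affinizations. For the first, formula (1) is a determinant in type $A$, and (2) is then Weyl's formula. The second consists of the irregular minimal affinizations of order one in type $D_4$, which are not treated in \cite{mou}. Their characters turn out to be alternating sums of three products of two Weyl characters (Proposition \ref{p:d4}).

The results have three limitations. We do not list the invariants $c$ in general; this is a finite problem for each $\lie g$ and $l$, but a large one. We say nothing about the grading of the restricted limits. Finally, in types $F_4$ and $G_2$ we prove (1) and (2) only for the output of Hernandez's algorithm, which is known to be the $\ell$-character for cluster monomials \cite{fhoo2} and conjectured to be so always.

Several earlier works contain parts of this picture. The matrices $g(p,x)$ form the difference Miura transformation, whose relation with $\ell$-characters goes back to \cite{fr}; see \cite{zei} for fundamental modules. For simply laced $\lie g$, Francone and Leclerc \cite{fl} realize the Grothendieck ring as a ring of invariants in which Kirillov-Reshetikhin classes are generalized minors. Formulas of Weyl's kind for the corresponding transfer matrices appear in \cite{ffk,esv}. In type $A$, simple modules were expressed through invariants of vectors in \cite{cdfl}. The simple objects of certain small subcategories were matched with the dual canonical basis of a maximal unipotent subgroup in \cite{hl:hall,fhoo}, and the unfolding is that of \cite{fo}. The closest result known to us is that of Kamnitzer, Tingley, Webster, Weekes and Yacobi \cite{ktwwy}, which relates truncated shifted Yangians of simply laced type to categorified tensor products. We expect that, for those types and at $t=1$, Theorem \ref{t:main} could also be extracted from it. Our proof is independent of these works, uses no categorification, and treats all types and the $t$-analogues together. It rests on two identities for Lusztig's braid operator in rank one.

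Sections \ref{s:alg} and \ref{s:rep} review the unfolding, canonical bases, and $(q,t)$-characters. The main results are stated in Section \ref{s:main} and proved in Section \ref{s:proof}. The two families of minimal affinizations are treated in Section \ref{s:min}.

\section{Loop algebras and their unfoldings}\label{s:alg}

\subsection{The $\ell$-weights}
Let $I$ be the set of nodes of the Dynkin diagram of $\lie g$, and write $i\sim i'$ for adjacent nodes. Let $P$ be the weight lattice, $\omega_i$ the fundamental weights, $\alpha_i$ the simple roots, and $d_i$ the coprime positive integers that symmetrize the Cartan matrix. Put
\[
r=\max_{i\in I}d_i,\qquad \kappa=rh^\vee,
\]
where $h^\vee$ is the dual Coxeter number. Choose $\epsilon_i\in\mathbb Z/2$ with $\epsilon_i-\epsilon_{i'}\equiv\min(d_i,d_{i'})$ for $i\sim i'$, and set $\hat I=\{(i,p)\in I\times\mathbb Z:p\equiv\epsilon_i\}$. We call $p$ the level of $(i,p)$. We write $Y_{i,p}$ for the fundamental $\ell$-weight with node $i$ and spectral parameter $q^p$. A monomial is a Laurent monomial in the $Y_{i,p}$ with $(i,p)\in\hat I$. It is dominant if no exponent is negative, and its weight is given by $\wt(Y_{i,p})=\omega_i$. For $(i,p-d_i)\in\hat I$ we have the simple $\ell$-root
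\[
A_{i,p}=Y_{i,p-d_i}Y_{i,p+d_i}\prod_{\substack{(i',p')\in\hat I\\ i'\sim i,\ |p'-p|<d_i}}Y_{i',p'}^{-1}.
\]
We write $\mu\le\pi$ if $\pi\mu^{-1}$ is a product of simple $\ell$-roots.

\subsection{The unfolded algebra}
Let $J$ be the quotient of $\hat I$ obtained by identifying $(i,p)$ with $(i,p+2d_i)$. Join the classes of $(i,p-d_i)$ and $(i',p')$ when $Y_{i',p'}^{-1}$ occurs in $A_{i,p}$. The result is a simply laced Dynkin diagram. It is that of $\lie g$ if $r=1$, and it has type $A_{n\cdot2-1},D_{n+1},E_6,D_4$ if $\lie g$ has type $B_n,C_n,F_4,G_2$, respectively. Let $\lie s$ be the corresponding Lie algebra, with Chevalley generators $e_j,f_j,h_j$, fundamental weights $\varpi_j$, weight lattice $\mathsf P$, and longest Weyl group element $w_0$. Set $\lambda^*=-w_0\lambda$.

Enumerate $\hat I=\{(i_k,p_k):k\in\mathbb Z\}$ by increasing level, breaking ties by a fixed order on $I$. The class $j_k\in J$ of $(i_k,p_k)$ will be called the $k$-th letter. Let $k^+$ and $k^-$ be the next and the previous index with the same letter. With $Y_k=Y_{i_k,p_k}$ and $A_k=A_{i_k,p_k+d_{i_k}}$, we have
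\begin{equation}\label{e:A}
A_k=Y_kY_{k^+}\prod_{k<k'<k^+,\ j_{k'}\sim j_k}Y_{k'}^{-1}.
\end{equation}
The sequence of letters is invariant under the shift of levels by $2r$. The next proposition is a standard property of bipartite Coxeter elements if $r=1$. For the general case see \cite[\S3]{fo}.

\begin{prop}\label{p:w0}
The letters on any $\kappa$ consecutive levels form a reduced word for $w_0$.\hfill\qedsymbol
\end{prop}

\subsection{Canonical invariants}
Let $U_t(\lie s)$ be the quantum group over $\mathbb Q(t)$, with $\Delta(e_j)=e_j\otimes k_j^{-1}+1\otimes e_j$ and $\Delta(f_j)=f_j\otimes1+k_j\otimes f_j$. Divided powers and binomial coefficients are the ones symmetric in $t$ and $t^{-1}$. For a dominant $\lambda\in\mathsf P$, let $\sV_t(\lambda)$ be the simple module with highest-weight vector $v_\lambda$, and let $B(\lambda)$ be its crystal at $t=0$, with highest vertex $b_\lambda$. Given dominant weights $\lambda_1,\dots,\lambda_n$, put
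\[
\sV_t=\sV_t(\lambda_n)\otimes\dots\otimes\sV_t(\lambda_1),\qquad B=B(\lambda_n)\otimes\dots\otimes B(\lambda_1).
\]
We use Kashiwara's tensor product rule, so the leftmost factor of a highest vertex is highest. Let $B_0\subseteq B$ be the set of highest vertices of weight zero. The following is due to Lusztig \cite[Chapter 27]{lus}; see \cite[\S2.7]{kas} for the present conventions.

\begin{thm}\label{t:can}
The module $\sV_t$ has a canonical basis $\{G(b):b\in B\}$, which spans the crystal lattice and lifts $B$. It has the following properties.
\begin{enumerate}
\item The matrix entries of $e_j^{(a)}$ and $f_j^{(a)}$ in this basis lie in $\mathbb Z[t,t^{-1}]$ and are invariant under $t\mapsto t^{-1}$.
\item $v_\lambda\otimes G(b)=G(b_\lambda\otimes b)$ in $\sV_t(\lambda)\otimes\sV_t$.
\item The coordinate functions $c_b$ with $b\in B_0$ form a basis of the $U_t(\lie s)$-invariant linear forms on $\sV_t$.\hfill\qedsymbol
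\end{enumerate}
\end{thm}

Setting $t=1$ gives a basis, still denoted by $c_b$, of the $\lie s$-invariant forms on the $\lie s$-module $\sV=\sV(\lambda_n)\otimes\dots\otimes\sV(\lambda_1)$.

We also need the braid operator $T_j$ of \cite[5.2.1, 5.2.2]{lus}. If $e_jv=0$ and $v$ has weight $m$ with respect to $h_j$, then
\begin{equation}\label{e:T}
T_jf_j^{(a)}v=(-1)^at^{a(m-a+1)}f_j^{(m-a)}v\qquad(0\le a\le m).
\end{equation}
This operator preserves the $\mathbb Z[t,t^{-1}]$-span of the canonical basis.

\section{Finite-dimensional representations}\label{s:rep}

\subsection{The $\ell$-characters}
We consider modules of type 1 over an algebraic closure of $\mathbb C(q)$. For a dominant monomial $\pi$, let $V_q(\pi)$ be the simple $U_q(\tlie g)$-module with highest $\ell$-weight $\pi$. Every finite-dimensional simple module is a tensor product of spectral shifts of such modules (see \cite{hl:cl,fhoo}), so it is enough to consider these. The $\ell$-character $\chl(V_q(\pi))$ is the sum of $\pi$ and smaller monomials, and $\chl$ is multiplicative on tensor products \cite{fr,fm}. The substitution $Y_{i,p}\mapsto e^{\omega_i}$ turns $\chl$ into the character $\ch$ of the underlying $U_q(\lie g)$-module.

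A string is a monomial $Y_{i,p}Y_{i,p+2d_i}\cdots Y_{i,p'}$. All its factors have the same letter. The corresponding simple modules are the Kirillov-Reshetikhin modules. The highest $\ell$-weight of a minimal affinization has at most one string for each node (see \cite[\S3.1]{mou}).

\subsection{The $t$-analogues}
We recall the construction of \cite{nak,her} in the form given in \cite[\S3]{fhoo}. Let $\mathcal Y$ be the $\mathbb Q(t^{1/2})$-vector space with the monomials as basis. Juxtaposition always denotes its commutative product. It has a second product $\mu*\nu=t^{\cN(\mu,\nu)/2}\mu\nu$, where $\cN$ is a certain skew-symmetric bilinear form on the group of monomials. We only need to know that
\begin{equation}\label{e:N}
\cN(A_k,Y_{k'})=2(\delta_{k,k'}-\delta_{k^+,k'}).
\end{equation}
The bar involution of $\mathcal Y$ fixes the monomials and inverts $t^{1/2}$. An ordered product is a $*$-product in which the index $k$ increases from left to right.

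For $i\in I$, consider the elements $\nu*z$, where $\nu$ is a monomial in the $Y_k$ with $i_k\ne i$, and $z$ is an ordered product of factors $Y_k+Y_kA_k^{-1}$ with $i_k=i$. They span a subalgebra of $(\mathcal Y,*)$. Let $\mathcal K_t$ be the intersection of these subalgebras. It contains a unique element $F_t(Y_k)$ whose dominant part is $Y_k$, and every other monomial of $F_t(Y_k)$ is $\le Y_kA_k^{-1}$. For a dominant $\pi=\prod Y_k^{u_k}$, let $E_t(\pi)$ be the ordered product of the $F_t(Y_k)^{*u_k}$, rescaled so that $\pi$ has coefficient $1$. There is a unique bar-invariant element
\begin{equation}\label{e:L}
L_t(\pi)\in E_t(\pi)+\sum_{\pi'<\pi}t\mathbb Z[t]\,E_t(\pi').
\end{equation}
Let $\chi(\pi)$ be its value at $t=1$. The following theorem was proved in \cite{nak} for types $A,D,E$, in \cite{fhoo} for type $B$, and in \cite{fq} for type $C$.

\begin{thm}\label{t:KL}
If $\lie g$ is not of type $F_4$ or $G_2$, then $\chi(\pi)=\chl(V_q(\pi))$ for every dominant monomial $\pi$.\hfill\qedsymbol
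\end{thm}

Given $j\in J$, say that $\mu=\prod Y_k^{w_k}$ is $j$-dominant if $w_k\ge0$ whenever $j_k=j$. In that case define
\begin{equation}\label{e:Ej}
E_j(\mu)=\mu\sum_{(a_k)}\ \prod_{k:\,j_k=j}t^{a_k(w_{k^+}-a_{k^+})}\qb{w_k}{a_k}A_k^{-a_k},
\end{equation}
where $0\le a_k\le w_k$ for each $k$ with $j_k=j$.

\begin{lem}\label{l:Ej}
For each $j\in J$, every element of $\mathcal K_t$ is a linear combination of the $E_j(\mu)$.
\end{lem}

\begin{proof}
By \eqref{e:N}, a monomial in the variables with letter other than $j$ commutes, up to a power of $t$, with $Y_k+Y_kA_k^{-1}$ whenever $j_k=j$. So $\mathcal K_t$ lies in the span of the products of such a monomial with an ordered product of these binomials. Since $\cN(Y_k,Y_kA_k^{-1})=2$, we have
\[
(Y_k+Y_kA_k^{-1})^{*w}=\sum_a\qb wa Y_k^wA_k^{-a}.
\]
If $k<k'$ both have letter $j$, then \eqref{e:A} and \eqref{e:N} give
\[
\cN(Y_k^wA_k^{-a},Y_{k'}^{w'}A_{k'}^{-a'})-\cN(Y_k^w,Y_{k'}^{w'})=2\delta_{k^+,k'}\,a(w'-a').
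\]
Hence each of the products in question is a multiple of some $E_j(\mu)$.
\end{proof}

\section{Character formulas}\label{s:main}

\subsection{Configurations}

\begin{defn}\label{d:conf}
A configuration is a sequence $\bx$ of points $(\lambda_s,x_s)$, $1\le s\le n$, where $\lambda_s\in\mathsf P$ is dominant and $x_1\le\dots\le x_n$ are integers. The $s$-th point is said to enter at the smallest $k$ with $p_k\ge x_s$.

Given a dominant monomial $\pi=\prod Y_k^{u_k}$, let $k$ increase from $-\infty$ while carrying along a vertex $b$, which is initially the vertex of the trivial crystal. At each $k$, with $j=j_k$, do the following.
\begin{itemize}
\item[(i)] For each point entering at $k$, in increasing order of $s$, replace $b$ by $b_{\lambda_s}\otimes b$.
\item[(ii)] If $\varepsilon_j(b)=0$ and $u_k\le\varphi_j(b)$, replace $b$ by $\tilde f_j^{\,\varphi_j(b)-u_k}b$. Otherwise the procedure fails.
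\end{itemize}
Let $\cP(\bx)$ be the set of those $\pi$ for which the procedure never fails and $b\in B_0$ for large $k$. Denote this final vertex by $b(\pi)$.
\end{defn}

Step (ii) is undone by $\tilde e_j^{\max}$, and $u_k$ is the value of $\varphi_j$ after the step. Therefore $\pi\mapsto b(\pi)$ is injective. Moreover, $b\in B_0$ is in the image iff, when the procedure is run backwards from $b$, each factor to be removed is a highest vertex. This is the string parametrization of the generalized Demazure crystals of \cite{llm}.

In the simply connected group of $\lie s$, with coefficients in $\mathbb Q[Y_k^{\pm1}]$, set
\[
g_k=\exp(Y_k^{-1}f_{j_k})\,Y_k^{h_{j_k}}.
\]
This is the matrix $\left(\begin{smallmatrix}Y_k&0\\1&Y_k^{-1}\end{smallmatrix}\right)$ in the copy of $SL_2$ attached to $j_k$. For $x\le p$, let $g(p,x)$ be the product of the $g_k$ with $x\le p_k<p$, larger indices being placed to the left. For an invariant linear form $c$ on $\sV$, define
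\begin{equation}\label{e:Phi}
\Phi_\bx(c)=c\big(g(p,x_n)v_{\lambda_n}\otimes\dots\otimes g(p,x_1)v_{\lambda_1}\big).
\end{equation}
By invariance, this does not depend on the choice of $p\ge x_n$.

\subsection{The main results}

\begin{thm}\label{t:main}
Let $\lie g$ be of any type, let $\bx$ be a configuration, and let $b\in B_0$. Then
\[
\Phi_\bx(c_b)=\begin{cases}\chi(\pi),&\text{if $b=b(\pi)$ with $\pi\in\cP(\bx)$,}\\ 0,&\text{if there is no such $\pi$.}\end{cases}
\]
\end{thm}

We shall prove the corresponding statement for $L_t(\pi)$; see \eqref{e:maint}. The next proposition says that every $\pi$ is reached by a small configuration, and that $b(\pi)$ is stable. The ends of a string $Y_{i,p}\cdots Y_{i,p'}$ with letter $j$ are defined to be the points $(\varpi_j,p)$ and $(\varpi_j^*,p'+\kappa+1)$.

\begin{prop}\label{p:strings}\hfill
\begin{enumerate}
\item If $\pi$ is a product of $l$ strings and $\bx$ is a configuration formed by their $2l$ ends, then $\pi\in\cP(\bx)$.
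\item If $x_{s+1}-x_s\ge\kappa$ for all $s$, then $\pi\mapsto b(\pi)$ is a bijection $\cP(\bx)\to B_0$.
\item Suppose $x_{s+1}-x_s\ge\kappa+2r$, and let $\bx'$ be obtained by adding $2r$ to $x_{s+1},\dots,x_n$. Given $\pi=\prod Y_{i,p}^{u_{i,p}}$, let $\pi'$ have exponents $u_{i,p}$ for $p<x_s+2r$ and $u_{i,p-2r}$ for $p\ge x_s+2r$. Then $\pi\mapsto\pi'$ is a bijection $\cP(\bx)\to\cP(\bx')$, and $b(\pi')=b(\pi)$.
\end{enumerate}
\end{prop}

\begin{rem}
For $\lie{sl}_2$ and a string of length $m$, the theorem says that $\chl$ is the lower left entry of a product of $m+1$ consecutive matrices $g_k$. For type $B_2$ we have $\lie s=\lie{sl}_4$, and the letters between the ends of a long fundamental $\ell$-weight are $1,2,3,2,1,2,3$. The five subwords $1,2,3$ give the five $\ell$-weights of the vector representation.
\end{rem}

We turn to ordinary characters. Let $\phi:\mathsf P\to P$ be the homomorphism with $\phi(\varpi_j)=(r/d_i)\omega_i$, where $i\in I$ is the node below $j$. Summing the weights of \eqref{e:A} over $2r$ levels shows that $\phi$ sends the $j$-th simple root to $(r/d_i)\alpha_i$. Hence we can form the ring $R$ obtained from $\mathbb Q[P]$ by inverting $1-e^{-\phi(\beta)}$ for all positive roots $\beta$ of $\lie s$.

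Let $\bar g(p,x)$ be the image of $g(p,x)$ under $Y_{i,p}\mapsto e^{\omega_i}$. The element $M=\bar g(2r,0)$ is lower triangular, and its diagonal part $D$ acts on vectors of weight $\mu$ by $e^{\phi(\mu)}$. By induction on the height of roots, there is a unique lower unipotent element $U$ over $R$ with $M=U^{-1}DU$. For $0\le z<2r$, let $\eta(\lambda,z)_\mu$ be the component of weight $\mu$ of the vector $U\bar g(z,0)^{-1}v_\lambda$.

In the rest of this subsection $\lie g$ is not of type $F_4$ or $G_2$. In those two types the same proofs give the corresponding statements about $\chi(\pi)$.

\begin{thm}\label{t:weyl}
Let $\pi\in\cP(\bx)$ and write $x_s=2rm_s+z_s$ with $0\le z_s<2r$. Then
\[
\ch(V_q(\pi))=\sum_{\mu_1+\dots+\mu_n=0}C_{\mu_1,\dots,\mu_n}\,e^{-\sum_sm_s\phi(\mu_s)},
\]
where $\mu_s$ runs over the weights of $\sV(\lambda_s)$ and
\[
C_{\mu_1,\dots,\mu_n}=c_{b(\pi)}\big(\eta(\lambda_n,z_n)_{\mu_n}\otimes\dots\otimes\eta(\lambda_1,z_1)_{\mu_1}\big)\in R.
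\]
\end{thm}

Say that two products of $l$ strings are in the same family if their configurations of ends have the same weights $\lambda_s$, the same pairing of the points into strings, the same residues $z_s$, and the same numbers $\min(x_{s+1}-x_s,\kappa+2r)$. For given $\lie g$ and $l$ there are finitely many families. Those with $l\le|I|$ account for all minimal affinizations.

\begin{cor}\label{c:fam}
On each family, $b(\pi)$ and the coefficients $C_{\mu_1,\dots,\mu_n}$ are constant. The dimension of $V_q(\pi)$ is a polynomial in $m_1,\dots,m_n$. The multiplicity in $V_q(\pi)$ of the simple $U_q(\lie g)$-module of highest weight $\nu$ is a piecewise quasi-polynomial function of $(m_1,\dots,m_n,\nu)$.
\end{cor}

Finally, let $\pi_a\in\cP(\bx_a)$ for $a=1,\dots,l$, and merge the $\bx_a$ into one configuration $\bx$. The product of the forms $c_{b(\pi_a)}$, each applied to its own tensor factors, is an invariant form on $\sV$. Write it as $\sum_{b\in B_0}n_bc_b$.

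\begin{cor}\label{c:tensor}
The multiplicity of $V_q(\pi)$ in $V_q(\pi_1)\otimes\dots\otimes V_q(\pi_l)$ is $n_{b(\pi)}$ if $\pi\in\cP(\bx)$, and zero otherwise. In particular, the length of a tensor product of $l$ Kirillov-Reshetikhin modules is bounded in terms of $\lie g$ and $l$ alone.
\end{cor}

Theorem \ref{t:main} is proved in subsections \ref{ss:rank1}--\ref{ss:end}, and the other statements in subsections \ref{ss:strings} and \ref{ss:ord}.

\section{Braid operators and standard characters}\label{s:proof}

\subsection{Two identities in rank one}\label{ss:rank1}
The quantum analogue of $g_k$ is the $\mathcal Y$-linear operator $G_k$ given, on a vector $v$ of weight $\mu$ in a finite-dimensional $U_t(\lie s)$-module, by
\[
G_kv=\sum_{a\ge0}Y_k^{\mu(h_j)-a}f_j^{(a)}v,\qquad j=j_k.
\]
Here and below, $\mathcal Y$-linearity refers to the commutative product.

\begin{lem}\label{l:bruhat}
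With $j=j_k$, we have $\displaystyle G_k=\sum_{u,s\ge0}t^{us}\,Y_k^{u-s}\,e_j^{(u)}T_je_j^{(s)}$.
\end{lem}

\begin{proof}
Let $v$ and $m$ be as in \eqref{e:T} and put $v_d=f_j^{(d)}v$, so that $e_j^{(s)}v_d=\qb{m-d+s}{s}v_{d-s}$. Apply both sides to $v_d$ and compare the coefficients of $Y_k^w$. Set $a=m-2d-w$. Both coefficients vanish unless $0\le d+a\le m$. In that case $d+w\ge0$, and the right-hand side gives $v_{d+a}$ times
\[
\sum_{s=0}^d(-1)^{d-s}\,t^{(d+w)s+(m-d+1)(d-s)}\qb{d+w}{d-s}\qb{m-d+s}{s}.
\]
Now $\qb{m-d+s}{s}=(-1)^s\qb{d-m-1}{s}$. By the Vandermonde identity \cite[1.3.1]{lus}, the sum equals $(-1)^d\qb{-a-1}{d}=\qb{d+a}{d}$. This is zero if $a<0$, and it is the coefficient of $v_{d+a}$ in $f_j^{(a)}v_d$ if $a\ge0$.
\end{proof}

\begin{lem}\label{l:crystal}
The operator $e_j^{(u)}T_j$ preserves the $\mathbb Z[t]$-span of the canonical basis. Modulo $t$, it sends $b$ to $\tilde f_j^{\,\varphi_j(b)-u}b$ if $\varepsilon_j(b)=0$ and $u\le\varphi_j(b)$, and to zero otherwise.
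\end{lem}

\begin{proof}
In the notation of the previous proof, $e_j^{(u)}T_jv_d$ vanishes if $u>m-d$ and otherwise equals
\[
(-1)^dt^{d(m-d+1)}\qb{d+u}{u}v_{m-d-u}.
\]
The coefficient is $1$ if $d=0$. If $d>0$, it vanishes at $t=0$ to order $d(m-d-u+1)>0$. The crystal lattice has a basis consisting of such strings $v_0,\dots,v_m$ and lifting the crystal. So the operator preserves the crystal lattice and acts as stated modulo $t$. It also preserves the $\mathbb Z[t,t^{-1}]$-span of the canonical basis.
\end{proof}

\subsection{Truncations}
For $z\in\mathcal Y$, let $z_{\le N}$ be obtained by deleting the monomials that involve some $Y_k$ with $k>N$. Fix $N$ and put $j=j_N$. Let $\mathcal E_N$ be the span of the $E_j(\mu)$, where $\mu$ runs over the $j$-dominant monomials in the $Y_k$ with $k<N$. By \eqref{e:A}, its elements involve only the $Y_k$ with $k\le N$.

\begin{lem}\label{l:trunc}
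Let $\pi$ be a dominant monomial in the $Y_k$ with $k<N$.
\begin{enumerate}
\item The map $z\mapsto z_{\le N-1}$ is injective on $\mathcal E_N$.
\item $E_t(\pi)_{\le N}\in\mathcal E_N$.
\item We can write $E_t(\pi)_{\le N}=\sum_{s\ge0}Y_N^{-s}z_s$ with $z_s$ free of $Y_N$. For every $u\ge0$ we then have $E_t(\pi Y_N^u)_{\le N}=\sum_{s\ge0}t^{us}Y_N^{u-s}z_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $E_j(\mu)_{\le N-1}$ is the sum of $\mu$ and multiples of smaller monomials.

Consider a product $\prod A_k^{-a_k}$ with all $a_k\ge0$. If $k^+$ is maximal subject to $a_k>0$, then $Y_{k^+}$ has exponent $-a_k$ in it, by \eqref{e:A}. So the product is free of the variables with index $>N$ iff $a_k=0$ whenever $k^+>N$. In that case the exponent of $Y_N$ is $-a_{N^-}$.

Use Lemma \ref{l:Ej} to write $E_t(\pi)$ as a combination of elements $E_j(\mu)$. By triangularity, only $\mu\le\pi$ occur. If $\mu$ is deleted by the truncation, so is every monomial of $E_j(\mu)$. Otherwise the exponent of $Y_N$ in $\mu$ is nonpositive, hence zero by $j$-dominance. This proves (b).

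The same observation shows that $F_t(Y_N)_{\le N}=Y_N$, and that
\[
E_t(\pi Y_N^u)_{\le N}=t^{-\cN(\pi,Y_N^u)/2}\,E_t(\pi)_{\le N}*Y_N^u.
\]
A monomial $\mu=\pi\prod A_k^{-a_k}$ of $Y_N^{-s}z_s$ has $a_{N^-}=s$ and $a_N=0$. By \eqref{e:N}, $\cN(\mu,Y_N^u)-\cN(\pi,Y_N^u)=2us$, which proves (c).
\end{proof}

\subsection{Expansion in standard characters}
Fix a configuration $\bx$. Let $\iota_k$ be the linear analogue of step (i): it tensors a vector on the left with $v_{\lambda_s}$, successively for each point entering at $k$. It commutes with all the $e_j$. For $N\in\mathbb Z$ and a dominant monomial $\pi=\prod_{k\le N}Y_k^{u_k}$, define
\begin{align*}
X_N&=G_N\iota_N\,G_{N-1}\iota_{N-1}\cdots1,\\
y_N(\pi)&=e_{j_N}^{(u_N)}T_{j_N}\iota_N\,e_{j_{N-1}}^{(u_{N-1})}T_{j_{N-1}}\iota_{N-1}\cdots1,
\end{align*}
where $1$ spans the trivial module. For given $N$, only finitely many $y_N(\pi)$ are nonzero. The following identity is the main step of the proof.

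\begin{prop}\label{p:key}
For every $N$ we have $\displaystyle X_N=\sum_\pi E_t(\pi)_{\le N}\,y_N(\pi)$.
\end{prop}

\begin{proof}
Both sides equal $1$ before the first point enters. We proceed by induction on $N$. Write $j=j_N$, $e=e_j$, $T=T_j$, and set
\[
\Xi=\sum_{s\ge0}Y_N^{-s}e^{(s)}\iota_NX_{N-1}.
\]
We claim that the coordinates of $\Xi$ lie in $\mathcal E_N$.

Expand each factor $G_k$ of $X_{N-1}$ with $j_k=j$ by Lemma \ref{l:bruhat}, naming the summation indices $u=u_k$ and $s=a_{k^-}$. Likewise, call $a_{N^-}$ the index in the definition of $\Xi$. If $j_{k'}\ne j$, then $e$ commutes with $f_{j_{k'}}$. Hence $eG_{k'}=Y_{k'}G_{k'}e$ if $j_{k'}\sim j$, and $eG_{k'}=G_{k'}e$ otherwise. For each $k<N$ with letter $j$, we can therefore move $Y_{k^+}^{-a_k}e^{(a_k)}$ to the right until it meets $Y_k^{u_k}e^{(u_k)}$. By \eqref{e:A}, it becomes $(Y_kA_k^{-1})^{a_k}e^{(a_k)}$ on the way. With $w_k=u_k+a_k$, the two factors combine to
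\[
\qb{w_k}{a_k}A_k^{-a_k}\,Y_k^{w_k}e^{(w_k)}.
\]
The power of $t$ contributed by $G_k$ is $t^{a_{k^-}(w_k-a_k)}$. For fixed $(w_k)$, the sum of these scalar factors over $(a_k)$ is the sum in \eqref{e:Ej}, with $w_N=0$.

Thus $\Xi$ is obtained as follows. In $\iota_NX_{N-1}$, replace each $G_k$ with letter $j$ by $\sum_{w\ge0}Y_k^we^{(w)}T$. The result involves only $j$-dominant monomials $\mu$ in the $Y_k$ with $k<N$. Then replace each $\mu$ by $E_j(\mu)$. This proves the claim.

By the induction hypothesis, the two sides of
\begin{equation}\label{e:Xi}
\Xi=\sum_\pi E_t(\pi)_{\le N}\,\iota_Ny_{N-1}(\pi)
\end{equation}
agree after truncation at $N-1$. Both have coordinates in $\mathcal E_N$, by the claim and Lemma \ref{l:trunc}(b). So \eqref{e:Xi} holds by Lemma \ref{l:trunc}(a).

Let $\Xi_s$ be the part of $\Xi$ of degree $-s$ in $Y_N$. Lemma \ref{l:bruhat}, equation \eqref{e:Xi}, and Lemma \ref{l:trunc}(c) give
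\[
X_N=\sum_{u,s\ge0}t^{us}Y_N^u\,e^{(u)}T\,\Xi_s=\sum_{u,\pi}E_t(\pi Y_N^u)_{\le N}\,e^{(u)}T\iota_Ny_{N-1}(\pi).
\]
Since $e^{(u)}T\iota_Ny_{N-1}(\pi)=y_N(\pi Y_N^u)$, the induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:end}
Suppose the last point enters at $N_0$, and let $b\in B_0$. Since $c_b$ is invariant, we have $c_bG_k=c_b$, $c_bT_j=c_b$, and $c_be_j^{(u)}=0$ for $u>0$. So, for $N\ge N_0$, the element $Z=c_b(X_N)$ does not depend on $N$. Similarly, $c_b(y_N(\pi))$ vanishes unless $u_k=0$ for all $k\ge N_0$, and then it does not depend on $N$. Taking $N$ large in Proposition \ref{p:key}, we get
\begin{equation}\label{e:std}
Z=\sum_\pi c_b(y_{N_0}(\pi))\,E_t(\pi).
\end{equation}

By Lemma \ref{l:crystal} and Theorem \ref{t:can}(b), the vector $y_{N_0}(\pi)$ lies in the $\mathbb Z[t]$-span of the canonical basis. Modulo $t$ it is the vertex produced by the procedure of Definition \ref{d:conf}, or zero if the procedure fails. Hence the coefficients in \eqref{e:std} lie in $\mathbb Z[t]$. The constant term is $1$ if $\pi\in\cP(\bx)$ and $b(\pi)=b$, and it is $0$ otherwise. By \eqref{e:L}, the same is true for the coefficients of $Z$ with respect to the $L_t(\pi)$.

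On the other hand, the coefficient of a monomial in $X_N$ is obtained from $1$ by applying divided powers $f_j^{(a)}$ and maps $\iota_k$. So $Z$ is bar-invariant, by Theorem \ref{t:can}(a) and (b). A bar-invariant element of $\mathbb Z[t]$ is constant. We conclude that, for $N\ge N_0$,
\begin{equation}\label{e:maint}
c_b(X_N)=\begin{cases}L_t(\pi),&\text{if $b=b(\pi)$ with $\pi\in\cP(\bx)$,}\\ 0,&\text{if there is no such $\pi$.}\end{cases}
\end{equation}

At $t=1$, the operator $G_k$ becomes the group element $g_k$, which acts diagonally on tensor products. If $p$ is large and $N$ is the last index of level less than $p$, then $X_N$ becomes the tensor in \eqref{e:Phi}.\hfill\qedsymbol

\subsection{Strings and tensor products}\label{ss:strings}
Let $\pi_a,\bx_a,\bx$ and $n_b$ be as in the paragraph before Corollary \ref{c:tensor}. It is clear from \eqref{e:Phi} that $\Phi_\bx$ sends the product of the forms $c_{b(\pi_a)}$ to the product of the $\Phi_{\bx_a}(c_{b(\pi_a)})$. Theorem \ref{t:main} thus gives
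\begin{equation}\label{e:prod}
\chi(\pi_1)\cdots\chi(\pi_l)=\sum_{\pi\in\cP(\bx)}n_{b(\pi)}\,\chi(\pi).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:strings}]
Comparing highest monomials in \eqref{e:prod}, we see that $\pi_1\cdots\pi_l\in\cP(\bx)$. So it suffices to prove (a) for one string $Y_{i,p}\cdots Y_{i,p'}$, say with letter $j$. From level $p$ to level $p'$ the vertex remains $b_{\varpi_j}$. On the next $\kappa$ levels all $u_k$ vanish. By Proposition \ref{p:w0}, the procedure then passes through extremal vertices and arrives at the lowest vertex of $B(\varpi_j)$. Tensoring with $b_{\varpi_j^*}$ gives an element of $B_0$.

For (b) and (c), run the procedure backwards from $b\in B_0$. Applying the operators $\tilde e_j^{\max}$ along a reduced word for $w_0$ takes any vertex to a highest one (see \cite{lit}). So, if $x_{s+1}-x_s\ge\kappa$, the vertex is highest once the $\kappa$ levels below $x_{s+1}$ have been undone. Its leftmost factor is then highest, which proves (b). Let $\nu$ be the weight of this vertex. The remaining steps down to level $x_s$ leave it unchanged and give $u_k=\nu(h_{j_k})$. Inserting $2r$ more levels only adds $2r$ levels of such steps, which proves (c).
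\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tensor}]
The first statement follows from \eqref{e:prod} and Theorem \ref{t:KL}. For Kirillov-Reshetikhin modules, let $\bx_a$ consist of the two ends of $\pi_a$. The numbers $n_b$ depend only on the sequence of $2l$ fundamental weights and on the way they are paired. This leaves finitely many possibilities.
\end{proof}

\subsection{Ordinary characters}\label{ss:ord}

\begin{proof}[Proof of Theorem \ref{t:weyl}]
Take $p=2rm$ in \eqref{e:Phi}, with $m$ large. By periodicity,
\begin{equation}\label{e:power}
\bar g(p,x_s)=M^{m-m_s}\,\bar g(z_s,0)^{-1}=(U^{-1}D^m)\,D^{-m_s}\,U\bar g(z_s,0)^{-1}.
\end{equation}
The factor $U^{-1}D^m$ is the same for all $s$, so it can be dropped by invariance of $c_{b(\pi)}$. What remains in the $s$-th tensor factor is $\sum_\mu e^{-m_s\phi(\mu)}\eta(\lambda_s,z_s)_\mu$. Now apply Theorems \ref{t:main} and \ref{t:KL}.
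\end{proof}

\begin{proof}[Proof of Corollary \ref{c:fam}]
Let $\bx$ be the configuration of ends of a product of strings, and suppose $x_{s+1}-x_s\ge\kappa+2r$. A string with one end on each side of this gap contains all variables with its letter on the levels $x_s,\dots,x_s+2r-1$. The other strings have no factor on these levels. So the monomial $\pi'$ of Proposition \ref{p:strings}(c) is the product of the strings with ends $\bx'$. Any two members of a family can be brought to a common one by such operations and a shift of all levels by a multiple of $2r$. Hence $b(\pi)$ is constant on the family, and so are the coefficients.

When every $e^{\omega_i}$ is set equal to $1$, the element $M$ is unipotent. The first equality in \eqref{e:power} then shows that the dimension is polynomial in the $m_s$.

The multiplicity of the module of highest weight $\nu$ is the coefficient of $e^\nu$ in $\ch(V_q(\pi))\prod_\alpha(1-e^{-\alpha})$, where $\alpha$ runs over the positive roots of $\lie g$. Put the $C_{\mu_1,\dots,\mu_n}$ over a common denominator, which is a product of factors $1-e^{-\phi(\beta)}$, and expand in geometric series. The multiplicity becomes a fixed finite linear combination of values of one vector partition function, at arguments that are affine in $(m_1,\dots,m_n,\nu)$. Such a function is piecewise quasi-polynomial.
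\end{proof}

\section{Characters of minimal affinizations}\label{s:min}

In this section $\lie g$ is simply laced, so that $\lie s=\lie g$, $J=I$, and $\kappa$ is the Coxeter number. Two observations will be used in running the procedure of Definition \ref{d:conf}. Steps (ii) for distinct nonadjacent letters commute. Also, tensoring with $b_{\omega_j}$ commutes with step (ii) for every letter other than $j$. In the same way, $g_k$ fixes $v_{\omega_j}$ if $j_k\ne j$.

\subsection{Weights supported on one branch}
Let $1,\dots,l$ be a path in the Dynkin diagram such that the nodes $1,\dots,l-1$ have no neighbors outside it. The node $l$ may be trivalent. Let $\lambda=\sum_{i\le l}n_i\omega_i$ be dominant with $n_l>0$. Choose $(1,x_1)\in\hat I$ and set
\[
x_{i+1}=x_i+2(n_i+1)\quad(i<l),\qquad x_{l+1}=x_l+2n_l+\kappa-l,\qquad \pi=\prod_{i=1}^l\prod_{a=0}^{n_i-1}Y_{i,x_i-i+1+2a}.
\]
Then $V_q(\pi)$ is a minimal affinization with highest weight $\lambda$ (see \cite[Theorem 3.1]{mou}). Since $l\omega_1-\omega_l$ is a combination of $\alpha_1,\dots,\alpha_{l-1}$, the module $V(\omega_l)$ occurs exactly once in $V(\omega_1)^{\otimes l}$, and it lies in the exterior power. So there is an invariant pairing of $V(\omega_l^*)$ with $\bigwedge^lV(\omega_1)$, unique up to a scalar.

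\begin{prop}
For a suitable normalization of this pairing and any $p\ge x_{l+1}$,
\[
\chl(V_q(\pi))=\big\langle\,g(p,x_{l+1})v_{\omega_l^*}\,,\ g(p,x_l)v_{\omega_1}\wedge\dots\wedge g(p,x_1)v_{\omega_1}\big\rangle.
\]
\end{prop}

\begin{proof}
Let $\bx$ consist of $(\omega_1,x_1),\dots,(\omega_1,x_l),(\omega_l^*,x_{l+1})$. By Theorem \ref{t:main}, it suffices to show that $\pi\in\cP(\bx)$. Say that $(i,p)$ lies on slice $p+d$, where $d$ is the distance from $i$ to node $1$. By the observations above, we may run the procedure slice by slice. Each slice is traversed towards node $1$, and the $i$-th point enters at the beginning of slice $x_i$ for $i\le l$.

The $i$-th string occupies the slices $x_i,\dots,x_i+2n_i-2$. Suppose the vertex is highest of weight $\omega_i$ when the $i$-th point has entered. It remains so on these slices. If $i<l$, the next slice applies $\tilde f_i,\dots,\tilde f_1$ and produces a vertex of weight $\omega_{i+1}-\omega_1$. Tensoring with $b_{\omega_1}$ gives a highest vertex of weight $\omega_{i+1}$. For $i=l$ the procedure ends as it does for a single string.
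\end{proof}

In type $A_l$ the pairing is the determinant, and Theorem \ref{t:weyl} gives Weyl's formula for $V(\lambda)$. The differences $(x_{i+1}-x_i)/2=n_i+1$ account for the shift by $\rho$.

\subsection{The irregular case in type $D_4$}
Let $\lie g$ be of type $D_4$, with trivalent node $4$ and with the nodes $1,2,3$ on even levels. For even $x\le y$, write $[x,y)_i=Y_{i,x}Y_{i,x+2}\cdots Y_{i,y-2}$. Let $\lambda=n_1\omega_1+n_2\omega_2+n_3\omega_3$, and let $a_1,a_3$ be integers with
\[
a_1+a_3=n_2+3,\qquad a_1\le\min(n_1,n_2),\qquad a_3\le\min(n_2,n_3).
\]
Set
\[
\pi=[-2n_1,0)_1\ [4-2a_1,2a_3-2)_2\ [2,2n_3+2)_3.
\]
Up to diagram automorphisms and spectral shifts, the minimal affinizations of \cite[Theorem 2.2]{cp:irr} that have order one in the sense of \cite{mp2} are of the form $V_q(\pi)$. Put $\vartheta_i=\alpha_i+\alpha_4+\alpha_2$ for $i=1,3$. For a dominant weight $\mu$, put
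\[
\Theta(\mu)=\ch\big(V(\mu(h_2)\omega_2)\big)\,\ch\big(V(\mu-\mu(h_2)\omega_2)\big).
\]

\begin{prop}\label{p:d4}
We have $\ch(V_q(\pi))=\Theta(\lambda)-\Theta(\lambda-a_1\vartheta_1)-\Theta(\lambda-a_3\vartheta_3)$.
\end{prop}

\begin{proof}
All positions below are even. Define
\begin{align*}
\sigma(x,y)&=[x,y-6)_2&&\text{for }x+6\le y,\\
\tau(x,y,z)&=[x,y-4)_1\,[y-2,z-6)_3&&\text{for }x+4\le y\le z-4.
\end{align*}
As in Proposition \ref{p:strings}(a), $\sigma(x,y)$ belongs to $\cP((\omega_2,x),(\omega_2,y))$. Moreover, $\tau(x,y,z)$ belongs to $\cP((\omega_1,x),(\omega_2,y),(\omega_3,z))$. Indeed, the levels $y-4,y-3,y-2$ apply $\tilde f_1,\tilde f_4,\tilde f_2$ to $b_{\omega_1}$, and tensoring with $b_{\omega_2}$ then gives a highest vertex of weight $\omega_3$. The modules $V_q(\sigma(x,y))$ and $V_q(\tau(x,y,z))$ are minimal affinizations supported on at most two extremal nodes. They are therefore irreducible over $U_q(\lie g)$ \cite[\S4.4]{mou}.

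Consider configurations $\bx$ with five points of weights $\omega_1,\omega_2,\omega_2,\omega_2,\omega_3$. The space of invariant forms has dimension $4$. For $s=2,3,4$, let $c^{(s)}$ be the product of the canonical invariant of the factors $1,s,5$ with that of the remaining two factors $s'<s''$. Suppose the four gaps of $\bx$ are at least $4,6,6,4$. Then $\Phi_\bx(c^{(s)})$ is the $\ell$-character of
\[
W_s=V_q(\sigma(x_{s'},x_{s''}))\otimes V_q(\tau(x_1,x_s,x_5)).
\]
Let $\pi_s$ be its highest $\ell$-weight. After a shift, these configurations are exactly those with
\[
(x_1,\dots,x_5)=(-2n_1,\ 4-2a_1,\ 4,\ 2a_3+4,\ 2n_3+8)
\]
for parameters as in the statement. We have $\pi_3=\pi$, and the characters of $W_3,W_2,W_4$ are $\Theta(\lambda)$, $\Theta(\lambda-a_1\vartheta_1)$, $\Theta(\lambda-a_3\vartheta_3)$. So it is enough to prove that $c^{(3)}-c^{(2)}-c^{(4)}$ is one of the $c_b$. Its image under $\Phi_\bx$ has highest monomial $\pi$, and must then be $\chl(V_q(\pi))$ by Theorem \ref{t:main}.

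The assertion to be proved does not involve the positions, so we may choose them freely. First take all gaps large. Then $\Phi_\bx$ is injective by Proposition \ref{p:strings}(b), and $\cP(\bx)$ has four elements. Three of them are $\pi_2,\pi_3,\pi_4$. The computation made for $\tau$, repeated three times, shows that the fourth is
\[
\pi_0=[x_1,x_2-4)_1\,[x_2-2,x_3-4)_3\,[x_3-2,x_4-4)_1\,[x_4-2,x_5-6)_3.
\]
We claim that $V_q(\pi_0)$ occurs in no $W_s$. Use orthogonal coordinates in which $V(\omega_2)=\mathbb C^8$, so that the nodes $2,4$ give the subalgebra $\lie{gl}_3$. Let $\mu=\wt\tau(x_1,x_s,x_5)$. It vanishes on $h_2$ and $h_4$, and its second coordinate is $(n_1+n_3)/2$. If $V(\nu)$ occurs in $V(m\omega_2)\otimes V(\mu)$, then $\nu-\mu$ is the weight of a $\lie{gl}_3$-highest vector of $V(m\omega_2)\subseteq S^m(\mathbb C^8)$. The highest weights of $S(\mathbb C^3)\otimes S(\mathbb C^{3*})$ have second coordinate zero, so $\nu$ and $\mu$ have the same second coordinate. But that of $\wt\pi_0$ is $(n_1+n_3)/2-1$. This proves the claim.

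The weights of $\pi_2$ and $\pi_4$ are incomparable and smaller than $\lambda$. Hence $W_2$ and $W_4$ are simple. Writing $b_s=b(\pi_s)$, we obtain
\[
c^{(2)}=c_{b_2},\qquad c^{(4)}=c_{b_4},\qquad c^{(3)}=c_{b_3}+\gamma_2c_{b_2}+\gamma_4c_{b_4}
\]
for some integers $\gamma_2,\gamma_4$.

Now take a configuration $\bx'$ with $x'_2=x'_3$ and the other gaps large. By \eqref{e:Phi}, $\Phi_{\bx'}(c^{(3)})=\Phi_{\bx'}(c^{(2)})\ne0$. The nonzero elements among the $\Phi_{\bx'}(c_b)$ are linearly independent by Theorem \ref{t:main}, so $\gamma_2=1$. A configuration with $x'_3=x'_4$ gives $\gamma_4=1$ in the same way.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cfm} P. Cao, R. Fujita, and K. Murakami, \emph{Partial $F$-invariants and cluster categorifications}, arXiv:2609.08781.

\bibitem{cdfl} W. Chang, B. Duan, C. Fraser, and J.-R. Li, \emph{Quantum affine algebras and Grassmannians}, Math. Z. \textbf{296} (2020).

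\bibitem{cha} V. Chari, \emph{Minimal affinizations of representations of quantum groups: the rank 2 case}, Publ. Res. Inst. Math. Sci. \textbf{31} (1995).

\bibitem{cp:irr} V. Chari and A. Pressley, \emph{Minimal affinizations of representations of quantum groups: the irregular case}, Lett. Math. Phys. \textbf{36} (1996).

\bibitem{esv} S. Ekhammar, H. Shu, and D. Volin, \emph{Extended systems of Baxter Q-functions and fused flags I: simply-laced case}, preprint, 2020.

\bibitem{ffk} G. Ferrando, R. Frassek, and V. Kazakov, \emph{QQ-system and Weyl-type transfer matrices in integrable $SO(2r)$ spin chains}, J. High Energy Phys. (2021).

\bibitem{fl} L. Francone and B. Leclerc, \emph{Cluster structures on schemes of bands}, preprint, 2025.

\bibitem{fm} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. \textbf{216} (2001).

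\bibitem{fr} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999).

\bibitem{fhoo} R. Fujita, D. Hernandez, S.-j. Oh, and H. Oya, \emph{Isomorphisms among quantum Grothendieck rings and propagation of positivity}, J. Reine Angew. Math. \textbf{785} (2022).

\bibitem{fhoo2} R. Fujita, D. Hernandez, S.-j. Oh, and H. Oya, \emph{Isomorphisms among quantum Grothendieck rings and cluster algebras}, preprint, 2023.

\bibitem{fo} R. Fujita and S.-j. Oh, \emph{Q-data and representation theory of untwisted quantum affine algebras}, Comm. Math. Phys. \textbf{384} (2021).

\bibitem{fq} R. Fujita and F. Qin, \emph{Freezing operators in representation theory of quantum loop algebras}, arXiv:2601.00687.

\bibitem{her} D. Hernandez, \emph{Algebraic approach to $q,t$-characters}, Adv. Math. \textbf{187} (2004).

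\bibitem{hl:cl} D. Hernandez and B. Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010).

\bibitem{hl:hall} D. Hernandez and B. Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015).

\bibitem{hl:kr} D. Hernandez and B. Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov-Reshetikhin modules}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem{ktwwy} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes, and O. Yacobi, \emph{On category $\mathcal O$ for affine Grassmannian slices and categorified tensor products}, Proc. Lond. Math. Soc. \textbf{119} (2019).

\bibitem{kas} M. Kashiwara, \emph{Level zero fundamental representations over quantized affine algebras and Demazure modules}, Publ. Res. Inst. Math. Sci. \textbf{41} (2005).

\bibitem{llm} V. Lakshmibai, P. Littelmann, and P. Magyar, \emph{Standard monomial theory for Bott-Samelson varieties}, Compositio Math. \textbf{130} (2002).

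\bibitem{ln} J.-R. Li and K. Naoi, \emph{Graded limits of minimal affinizations over the quantum loop algebra of type $G_2$}, arXiv:1503.02178.

\bibitem{lit} P. Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups \textbf{3} (1998).

\bibitem{lus} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{mou} A. Moura, \emph{Restricted limits of minimal affinizations}, arXiv:0812.2238.

\bibitem{mp1} A. Moura and F. Pereira, \emph{Graded limits of minimal affinizations and beyond: the multiplicity free case for type $E_6$}, arXiv:1012.2592.

\bibitem{mp2} A. Moura and F. Pereira, \emph{Non-minimality of certain irregular coherent preminimal affinizations}, arXiv:1712.06569.

\bibitem{nak} H. Nakajima, \emph{Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras}, Ann. of Math. \textbf{160} (2004).

\bibitem{nao1} K. Naoi, \emph{Demazure modules and graded limits of minimal affinizations}, Represent. Theory \textbf{17} (2013).

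\bibitem{nao2} K. Naoi, \emph{Graded limits of minimal affinizations in type $D$}, SIGMA \textbf{10} (2014).

\bibitem{nao3} K. Naoi, \emph{Critical $K$-theory, snake modules, and minimal affinizations}, arXiv:2612.05138.

\bibitem{neg} A. Negu\c{t}, \emph{Category $\mathcal O$ for quantum loop algebras}, preprint, 2025.

\bibitem{zei} A. M. Zeitlin, \emph{The $q$-Miura transformation and fundamental $q$-characters}, arXiv:2611.40362.

\end{thebibliography}

\end{document}
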